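\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\DeclareMathOperator{\up}{up}

\title[Span and height of directed trees]
{Tight span and height bounds for upward-planar drawings of directed trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $S(n,\ell)$ be the largest edge span needed in an upward-planar
layered drawing of a directed tree with at most $n$ vertices and no
directed path longer than $\ell$. For fixed $\ell$, the bounds of
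Angelini et al.\ place $S(n,\ell)$ between
$\Omega(\log n/\log\log n)$ and $O(n^{0.695})$. We close this gap. We
prove that $S(n,1)=\Theta(\log n)$ and that, for fixed $j\ge1$,
\[
 \log_2S(n,2j)\sim\Bigl(\tfrac{j+1}{j}\log_2n\Bigr)^{\frac j{j+1}},
 \qquad
 \log_2S(n,2j+1)\sim\log_2S(n,2j)
 \Bigl(\tfrac{\log_2\log_2n}{j+1}\Bigr)^{\frac1{j+1}}.
\]
Up to absolute constant factors, these formulas hold for all $j\ge1$
simultaneously. In particular, $S(n,\ell)=n^{o(1)}$ if and only if
$\ell=o(\log\log n)$. The same statements hold for the number of layers.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

Placing the vertices on horizontal layers, with all arcs pointing
upward, has been a standard way to draw a hierarchy since the work of
Sugiyama, Tagawa and Toda~\cite{STT1981}. Two basic measures of such a
drawing are its height and its span, the latter being the largest
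vertical extent of an arc. Every undirected $n$-vertex tree has a planar
drawing on $O(\log n)$ layers~\cite{FLW2003,Suderman2004}, and every
directed tree has an upward-planar drawing of area
$O(n\log n)$~\cite{Frati2008}. Once the directions are prescribed,
however, a directed path of length $\ell$ occupies at least $\ell+1$
layers. It is natural to ask how much more can be forced by planarity.

Bekos et al.~\cite{Bekos2026} studied the span of undirected planar
graphs, and Angelini et al.~\cite{Angelini2026} recently studied the
directed case. For an $n$-vertex directed tree whose longest directed
path has length $\ell$, they proved that span $O(\ell\,n^{0.695})$
suffices. They also constructed trees that require span $\Omega(\ell)$,
and trees with $\ell=1$ that require span $\Omega(\log n/\log\log n)$.
Their bounds in terms of $\ell$ and the maximum degree are nearly tight,
but the extremal trees have size exponential in the span that they
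force. Thus, for every fixed $\ell$, the worst-case span was known only
to lie between a sublogarithmic function and a power of $n$. We are not
aware of a later improvement of either bound.

We determine the worst-case span and height for $\ell=1$ up to a constant
factor, and their logarithms for every fixed $\ell\ge2$ up to a factor
$1+o(1)$. Both of the earlier estimates can be improved. The answer is
subpolynomial for every fixed $\ell$, but each increase of $\ell$ by one
makes it larger than any fixed power of its previous value. It becomes a
power of $n$ when $\ell$ reaches the order of $\log\log n$.

\subsection{Notation and main results}

All logarithms have base $2$ unless another base is shown. A
\emph{directed tree} is an orientation of a finite tree. The length of a
path is its number of arcs, and a path need not be directed unless we say
so. In a rooted tree $T$, let $T_v$ denote the subtree formed by $v$ and
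its descendants, and let $|T_v|$ be its number of vertices. The choice of
the root is unrelated to the directions of the arcs.

A \emph{layered drawing} maps the vertices to distinct points with
integer heights $y(v)$, and maps each arc $(v,w)$ to a curve from $v$ to
$w$ along which the height strictly increases. The curves meet one
another and the vertices only at their common endpoints. No embedding is
prescribed. The \emph{span} of the arc $(v,w)$ is $y(w)-y(v)$. The
\emph{span} of the drawing is the largest span of an arc, and its
\emph{height} is $\max y-\min y$. Requiring straight arcs would change
nothing, because every layered drawing can be straightened without moving
a vertex to another layer~\cite{EFLN2006}.

Let $\mathcal T(n,\ell)$ be the class of directed trees with at most $n$
vertices in which every directed path has length at most $\ell$. Let
$S(n,\ell)$ and $H(n,\ell)$ be the least integers such that every tree in
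this class has a layered drawing of span at most $S(n,\ell)$ and one of
height at most $H(n,\ell)$, respectively. Clearly
$S(n,\ell)\le H(n,\ell)$. Throughout the paper we write
\begin{equation}
  \ell=2j+\omega,\qquad j\coloneqq\floor{\ell/2},\qquad \omega\in\{0,1\},
  \label{eq:parity}
\end{equation}
and we define
\begin{equation}
  \Phi(n,\ell)\coloneqq
  (\log n)^{j/(j+1)}(\log\log n)^{\omega/(j+1)}.
  \label{eq:phi}
\end{equation}

\begin{theorem}
\label{thm:fixed}
Both $S(n,1)$ and $H(n,1)$ are $\Theta(\log n)$. For every fixed
$\ell\ge2$, as $n\to\infty$,
\begin{equation}
  \log S(n,\ell)\sim\log H(n,\ell)\sim c_\ell\,\Phi(n,\ell),
  \qquad
  c_\ell\coloneqq\left(\frac{(1+1/j)^j}{(j+1)^\omega}\right)^{1/(j+1)}.
  \label{eq:fixed}
\end{equation}
\end{theorem}

For example, the worst-case span is $2^{(1+o(1))\sqrt{2\log n}}$ for
$\ell=2$ and $2^{(1+o(1))\sqrt{\log n\log\log n}}$ for $\ell=3$. The next
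theorem allows $\ell$ to depend on $n$.

\begin{theorem}
\label{thm:uniform}
For all integers $n\ge2^{16}$ and $\ell\ge2$,
\begin{equation}
  \floor{2^{-15}\Phi(n,\ell)}\le\log S(n,\ell)\le\log H(n,\ell)
  \le12\,\Phi(n,\ell).
  \label{eq:uniform}
\end{equation}
\end{theorem}

\begin{corollary}
\label{cor:threshold}
Let $\ell=\ell(n)\ge1$. Then $S(n,\ell)=n^{o(1)}$ if and only if
$\ell=o(\log\log n)$, and the same holds for $H(n,\ell)$.
\end{corollary}

We have not tried to optimize the constants in \eqref{eq:uniform}. For
$\ell\ge\log\log n$, the theorem shows that the span is $n^{\Theta(1)}$
but does not identify the exponent.

\subsection{Proof overview}

A subtree joined to $v$ by an outgoing arc can be drawn wholly above $v$,
or it can arch over the other subtrees and descend beside them. The first
choice costs the full height of the subtree. The second costs only the
space needed above the top of the arch, but these costs add up over the
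subtrees. Both of our bounds balance the two choices at $j$ different
scales, one for each step along a directed path from a middle vertex to
a sink.

The upper bound represents vertices by horizontal bars. Nesting the bars
of several large components over one another is a device of
Biedl~\cite{Biedl2011} for series-parallel graphs. In their bound on the
edge-length ratio of $2$-trees, Sabaei, Emami and
Tousinejad~\cite{SET2026} arrange her recursion so that the largest
component pays no additive term, and they space the nested bars more
finely than the components that these bars carry. We use both of these
techniques, together with heavy paths~\cite{SleatorTarjan1983} and a size
threshold of the kind used by Chan~\cite{Chan2002}. Staggered subtrees
also appear in the bounded-degree constructions
of~\cite[Section~3]{Angelini2026}. What is new here is the hierarchy of
thresholds, which lets the cost of an arch depend on how far a directed
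path can continue above it.

The lower bound extends an obstruction with three directed paths
from~\cite[Section~2]{Angelini2026} to any number of nested arches. It
amplifies this obstruction recursively, as Frati~\cite{Frati2010} does
with a different obstruction for series-parallel graphs. For odd $\ell$,
we also need a weighted form of the three-branch argument that bounds the
height of a tree by its pathwidth~\cite{FLW2003,Suderman2004}.

Section~\ref{sec:bars} introduces bar drawings.
Sections~\ref{sec:construction} and~\ref{sec:lower} prove the upper and
lower bounds of Theorem~\ref{thm:uniform}, and
Section~\ref{sec:constant} derives Theorem~\ref{thm:fixed} from the same
recurrences. Section~\ref{sec:consequences} contains the proof of
Corollary~\ref{cor:threshold} and an explicit polynomial lower bound.

\section{From bars to layered drawings}
\label{sec:bars}

\begin{definition}
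A \emph{bar drawing} of a directed tree consists of pairwise disjoint
horizontal closed segments $B_v$ at integer heights $y(v)$ and, for each
arc $(v,w)$, a vertical segment that runs upward from $B_v$ to $B_w$ and
meets no other bar. Different arcs lie in different columns. The drawing
comes with a \emph{frame}, which is an interval of integers containing
all bar heights. The elements of the frame are its \emph{rows}. A bar
drawing of a rooted tree is \emph{open} if the bar of the root can be
prolonged indefinitely to the left without meeting another part of the
drawing.
\end{definition}

The following conversion is standard; see, for example,
\cite{DiBattistaTamassia1988}.

\begin{lemma}
\label{lem:conversion}
A bar drawing can be turned into a layered drawing with the same vertex
heights.
\end{lemma}

\begin{proof}
Enclose the bars in the interiors of disjoint closed rectangles, chosen
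so small that each meets only the arcs incident with its bar. Place $v$
at any point of $B_v$. An incident arc enters the rectangle through its
top or bottom side. Replace its part inside the rectangle by the segment
from the point of entry to $v$. The points of entry are distinct, so
these segments meet only at $v$. Every arc remains strictly increasing.
\end{proof}

We use the following operation several times. Suppose that a bar $B_v$
crosses a vertical strip that is otherwise empty, and that an open
drawing of $T_c$ is given for a child $c$ of $v$. Scale this drawing
horizontally into the right half of the strip. Translate it vertically so
that its whole frame is above $B_v$ if $c$ is an out-neighbor of $v$, and
below $B_v$ if $c$ is an in-neighbor. Prolong $B_c$ to a column in the
left half of the strip, and draw the arc between $v$ and $c$ in that
column. No crossing arises. We say that $T_c$ is \emph{attached} in the
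strip.

Fix $\ell\ge1$. For real $n\ge1$, let $h(n)$ be the least integer such
that every tree in $\mathcal T(n,\ell)$, with any choice of root, has an
open bar drawing with at most $h(n)$ rows. Put $h(n)\coloneqq0$ for
$n<1$. Starting with one long bar for the root and attaching the subtrees
of its children in disjoint strips shows, by induction, that
$h(n)\le n$. Together with Lemma~\ref{lem:conversion}, this gives
\begin{equation}
  H(n,\ell)+1\le h(n)\le n\qquad(n\ge1).
  \label{eq:trivial}
\end{equation}

\section{The recursive construction}
\label{sec:construction}

\subsection{Labels and margins}

A \emph{labeling} of a directed tree is a map $\tau$ from its vertices to
$\{0,\ldots,\ell\}$ with $\tau(v)<\tau(w)$ for every arc $(v,w)$. A
labeling exists if and only if every directed path has length at most
$\ell$: one may label each vertex by the length of a longest directed
path ending there.

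A label $t$ is \emph{high}, \emph{middle} or \emph{low} according as $t$
is greater than, equal to or less than $\ell/2$. Its \emph{index} is
\begin{equation}
  \delta(t)\coloneqq\min\{t,\ell-t\}\in\{0,\ldots,j\}.
  \label{eq:index}
\end{equation}
We apply these terms to a vertex through its label and write
$\delta(v)$ for $\delta(\tau(v))$. If $\ell$ is even, the only label of
index $j$ is the middle label. If $\ell$ is odd, there are two labels of
index $j$ and no middle label.

In a rooted labeled tree, a child $c$ of $v$ is \emph{inward} if $v$ is
high and $c$ is an in-neighbor, or if $v$ is low and $c$ is an
out-neighbor. Every other child is \emph{outward}. An outward child is
high if it is an out-neighbor and low if it is an in-neighbor. In both
cases,
\begin{equation}
  \delta(c)<\delta(v)\qquad(c\text{ an outward child of }v).
  \label{eq:outward}
\end{equation}

Consider an open bar drawing with root $u$. If $u$ is high, the
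\emph{margin} $m(u)$ is the number of rows at or above $B_u$. If $u$ is
low, it is the number of rows at or below $B_u$.

\subsection{Drawing along a path}

Let $T$ be a labeled tree with root $u$, and let $P$ be a path starting
at $u$. A \emph{side child} is a child of a vertex of $P$ that does not
belong to $P$. Let $\tau(P)$ denote the set of labels occurring on $P$.

\begin{lemma}[The path step]
\label{lem:path}
Let $D_0,\ldots,D_j$ and $M\ge2D_j-1$ be positive integers, and let $R$
be a set of outward side children. Suppose that an open bar drawing of
$T_c$ with at most $M$ rows is given for every side child $c$. Suppose
also that this drawing has at most $D_{\delta(v)}-1$ rows whenever
$c\notin R$ is an outward side child with parent $v$. Then $T$ has an
open bar drawing whose number of rows is
\begin{equation}
  M+\sum_{t\in\tau(P),\ t\ne\ell/2}D_{\delta(t)}+\sum_{c\in R}m(c).
  \label{eq:path-rows}
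\end{equation}
If $\delta(u)<j$, the margin of this drawing satisfies
\begin{equation}
  m(u)\le\sum_{t\in\tau(P),\ \delta(t)<j}D_{\delta(t)}+\sum_{c\in R}m(c).
  \label{eq:path-margin}
\end{equation}
\end{lemma}

\begin{proof}
Begin with a \emph{central zone} of $M$ rows. Above it, stack one
\emph{band} of $D_{\delta(t)}$ rows for each high label $t\in\tau(P)$, in
increasing order of $t$, and assign to $t$ the lowest row of its band.
Symmetrically, stack bands for the low labels below the central zone, and
assign to each the highest row of its band. If the middle label occurs,
assign to it a row of the central zone with at least $D_j-1$ rows of the
zone on each side. The assigned rows increase with the labels. The zone
and the bands form the initial frame.

Write $P=v_1\cdots v_k$, where $v_1=u$, and choose columns
$\xi_0<\cdots<\xi_k$. Draw the bar of $v_i$ from $\xi_{i-1}$ to $\xi_i$
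in the row assigned to its label. Draw the arc between $v_i$ and
$v_{i+1}$ in column $\xi_i$. This is a bar drawing of $P$. For each side
child of $v_i$, reserve a vertical strip strictly between $\xi_{i-1}$ and
$\xi_i$, with all these strips disjoint.

Attach $T_c$ in its strip for every side child $c\notin R$. This can be
done inside the initial frame, as follows. If $c$ is inward, use the
central zone, which lies on the correct side of its parent. If $c$ is
outward and its parent $v$ is high or low, use the other
$D_{\delta(v)}-1$ rows of the band of $v$. If $v$ is middle, use the part
of the central zone above or below $v$, as appropriate.

It remains to add the children in $R$. Choose a column in the strip of
each, and process them in the order of these columns from right to left.
Let $c$ be the next child and $v$ its parent. By symmetry, assume that
$c$ is an out-neighbor of $v$, so that $c$ is high. Place the drawing of
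$T_c$ to the right of everything drawn so far, with $B_c$ in the row just
above the current frame. Prolong $B_c$ leftward to its chosen column, and
draw the arc $(v,c)$ in that column.

The prolonged bar avoids the rest of $T_c$ because that drawing is open.
It avoids all earlier parts because it lies above them. The chosen column
meets no earlier part other than $B_v$, since the bars prolonged in
earlier rounds stop at columns farther to the right. Hence no crossing
arises. The current frame has at least $M$ rows and the frame of $T_c$
has at most $M$, so the latter does not reach below the former. The frame
therefore grows by exactly $m(c)$ rows. This proves
\eqref{eq:path-rows}. Nothing lies to the left of $\xi_0$, so the final
drawing is open.

Finally, suppose that $\delta(u)<j$ and, by symmetry, that $u$ is high.
Each row at or above $B_u$ either belongs to the band of a label
$t\ge\tau(u)$ or was added for a child in $R$. Such labels have
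$\delta(t)<j$, which proves \eqref{eq:path-margin}.
\end{proof}

\subsection{The height recurrence}

\begin{proposition}
\label{prop:recurrence}
Let $\ell\ge2$, $n\ge1$ and $L_1\ge\cdots\ge L_j>1$. Put
\[
  D_0\coloneqq1,\qquad D_i\coloneqq h(n/L_i)+1\quad(1\le i\le j),
  \qquad d\coloneqq j+1+\log L_j.
\]
Then
\begin{equation}
  h(n)\le2(1+\omega d)D_j+3jd\sum_{i=1}^jL_iD_{i-1}.
  \label{eq:recurrence}
\end{equation}
\end{proposition}

\begin{proof}
Note that $D_0\le\cdots\le D_j$. Let $T\in\mathcal T(n,\ell)$ be rooted
and labeled. Call a vertex $v$ \emph{large} if $|T_v|>n/L_j$. We may
assume that the root is large, since otherwise $D_j$ rows suffice. The
\emph{core} is the smallest set of vertices that contains all large
vertices and contains every outward child $c$ of a core vertex for which
\begin{equation}
  |T_c|>n/L_{\delta(c)+1}.
  \label{eq:core}
\end{equation}
The right side is defined because $\delta(c)<j$ by \eqref{eq:outward}.
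The core is a subtree containing the root. Let $c$ be a child of a core
vertex $v$, and suppose that $c$ is outside the core. Then
$|T_c|\le n/L_j$. If $c$ is outward, we also have
$|T_c|\le n/L_{\delta(c)+1}\le n/L_{\delta(v)}$. Thus $T_c$ has an open
drawing with at most $D_j-1$ rows, and with at most $D_{\delta(v)}-1$
rows if $c$ is outward.

We partition the core into paths, called \emph{pieces}. Join every large
vertex that has a large child to one child with a largest subtree. This
partitions the large vertices into paths. Their last vertices have
disjoint subtrees with more than $n/L_j$ vertices each, so there are
fewer than $L_j$ such paths. On entering a new one from its parent, the
size of the subtree is at least halved. A descending path in $T$
therefore meets at most $1+\log L_j$ of them.

Each remaining core vertex is a piece by itself. Such a vertex is an
outward child satisfying \eqref{eq:core}, and so are all its descendants
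in the core. By \eqref{eq:outward}, the indices of these vertices
strictly decrease along a descending path. This has two consequences.
First, a descending path meets at most $j$ of them, and hence at most $d$
pieces in total. Second, those of index $i-1$ have disjoint subtrees, so
there are fewer than $L_i$ of them.

Give each piece $P$ the weight
\[
  w(P)\coloneqq\sum_{t\in\tau(P),\ \delta(t)<j}D_{\delta(t)}.
\]
A piece consisting of large vertices has weight at most $2jD_{j-1}$. Any
other piece is a single vertex of some index $i-1$ and has weight
$D_{i-1}$. The total weight $W$ consequently satisfies
\begin{equation}
  W\le2jL_jD_{j-1}+\sum_{i=1}^jL_iD_{i-1}\le3j\sum_{i=1}^jL_iD_{i-1}.
  \label{eq:weight}
\end{equation}

For the first vertex $u$ of a piece $P$, let $W(u)$ be the total weight
of the pieces in $T_u$. Let $d(u)$ be the largest number of pieces met by
a path descending from $u$. We prove by induction on $d(u)$ that $T_u$
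has an open bar drawing with at most
\begin{equation}
  2D_j+d(u)(2\omega D_j+W)
  \label{eq:piece-rows}
\end{equation}
rows, in which $m(u)\le W(u)$ if $\delta(u)<j$.

A side child $c$ of $P$ that belongs to the core is the first vertex of a
piece and has $d(c)\le d(u)-1$. Draw its subtree by induction, and draw
the subtrees of the other side children as in the first paragraph. Apply
Lemma~\ref{lem:path} to $T_u$ and $P$, with
\[
  M\coloneqq2D_j+(d(u)-1)(2\omega D_j+W)
\]
and with $R$ the set of outward side children in the core. Every
$c\in R$ has $\delta(c)<j$, and hence
\[
  w(P)+\sum_{c\in R}m(c)\le w(P)+\sum_{c\in R}W(c)\le W(u)\le W.
\]
By \eqref{eq:path-margin}, this proves the claim about the margin. The
labels of index $j$ contribute at most $2\omega D_j$ to
\eqref{eq:path-rows}, which proves \eqref{eq:piece-rows}. Taking $u$ to
be the root and using \eqref{eq:weight} gives \eqref{eq:recurrence}.
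\end{proof}

\subsection{The height bound}

For $\ell\ge2$ and $n\ge2^{16}$, it is convenient to write
\begin{equation}
  N\coloneqq\log n,\qquad \lambda\coloneqq(\log N)^\omega,\qquad
  \theta\coloneqq(N/\lambda)^{1/(j+1)}.
  \label{eq:theta}
\end{equation}
Then $1\le\theta\le N$ and
\begin{equation}
  \Phi\coloneqq\Phi(n,\ell)=N/\theta=\lambda\theta^j.
  \label{eq:phi-theta}
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:uniform}]
For a real parameter $p\ge1$, define
\[
  \beta\coloneqq16jp(\log2p)^\omega,\qquad
  \log L_i\coloneqq(2p)^{j-i}\beta,\qquad A\coloneqq L_1^2.
\]
We claim that
\begin{equation}
  h(n)\le An^{1/p}\qquad\text{for all }n>0.
  \label{eq:power-bound}
\end{equation}
This is clear for $n<1$. Since $h(n)=h(\floor n)$, we can use induction
on the positive integer $n$. Put $X\coloneqq An^{1/p}$. The induction
hypothesis gives $D_i\le XL_i^{-1/p}+1$ for $1\le i\le j$. Also,
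$L_{i-1}^{1/p}=L_i^2$ for $2\le i\le j$. Thus \eqref{eq:recurrence}
yields
\begin{equation}
  h(n)\le2(1+\omega d)2^{-\beta/p}X+\frac{3j^2d}{L_j}X
  +\bigl(2(1+d)+3j^2dL_1\bigr).
  \label{eq:three-terms}
\end{equation}
We have $\beta\ge16j$ and $d\le2\beta$, so
$3j^2d\le\beta^3/32\le2^\beta/4=L_j/4$. The second term of
\eqref{eq:three-terms} is therefore at most $X/4$, and the third is at
most $L_1^2/2\le X/2$. If $\omega=0$, the first term equals
$2^{1-16j}X$. If $\omega=1$, then $2(1+d)\le6\beta\le48j(2p)^2$ and
$2^{\beta/p}=(2p)^{16j}$. In both cases the first term is at most $X/4$.
This proves \eqref{eq:power-bound}.

Now let $n\ge2^{16}$. If $\theta<4$, then \eqref{eq:trivial} gives
$\log H(n,\ell)\le N\le4\Phi$. Otherwise take $p\coloneqq\theta/4$. By
\eqref{eq:power-bound} and \eqref{eq:phi-theta},
\[
  \log H(n,\ell)\le16j(2p)^j(\log2p)^\omega+\frac Np
  \le\frac{16j}{2^j}\lambda\theta^j+\frac{4N}\theta\le12\Phi.
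  \qedhere
\]
\end{proof}

\section{Trees that force long arcs}
\label{sec:lower}

\subsection{Nested arches}

Fix a layered drawing, a subtree $X$ and a vertex $w$ of $X$. Consider
the paths in $X$ that start at $w$ and never go below $y(w)$. Define
$\up_X(w)$ to be the largest value of $y(w')-y(w)+1$, where $w'$ is a
vertex on such a path. We omit the subscript when $X$ is the whole tree.
Enlarging $X$ cannot decrease $\up_X(w)$.

\begin{lemma}[Nested arches]
\label{lem:arches}
Let $k,x$ be positive integers. In a layered drawing of a directed tree
$T$, let $u_1,\ldots,u_{2k-1}$ be distinct out-neighbors of $v$, and let
$X_i$ be the component of $T-v$ containing $u_i$. Suppose that each $X_i$
contains a path from $u_i$ whose last vertex has height at most $y(v)$
and whose other vertices are higher than $v$. Suppose that this path has
a highest vertex $w_i$ with $\up_{X_i}(w_i)\ge x$. Then
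\begin{equation}
  \max_i y(w_i)\ge y(v)+(k-1)x+1,\qquad \up(v)>kx.
  \label{eq:arches}
\end{equation}
\end{lemma}

\begin{proof}
Follow the arc $(v,u_i)$ and then the given path until the first return
to the horizontal line through $v$. This gives a simple curve $A_i$ whose
interior lies above that line and whose greatest height is $y(w_i)$. The
curves are disjoint apart from $v$. At least $k$ of them end on the same
side of $v$. After renumbering, let these be $A_1,\ldots,A_k$, ordered by
increasing distance of their endpoints from $v$.

For $i<k$, the curve $A_{i+1}$ and the segment joining its ends bound a
Jordan domain. The endpoint of $A_i$ is an interior point of this
segment, so the points of $A_i$ just before that endpoint lie in the
domain. There is a path in $X_i$ from $w_i$ that stays at or above
$y(w_i)$ and reaches height at least $y(w_i)+x-1$. Its union with the
interior of $A_i$ is connected, lies above the line, and avoids
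$A_{i+1}$. Hence this union lies in the domain, and
$y(w_{i+1})>y(w_i)+x-1$. Since the heights are integers,
\[
  y(w_{i+1})\ge y(w_i)+x.
\]
As $y(w_1)\ge y(v)+1$, the first inequality in \eqref{eq:arches}
follows. Following $A_k$ to $w_k$ and then rising by a further $x-1$
proves the second.
\end{proof}

A rooted directed tree is an \emph{$x$-riser} if its root $v$ satisfies
$\up(v)\ge x$ in every layered drawing. Reversing all arcs of an
$x$-riser gives an \emph{$x$-faller}. In every layered drawing of an
$x$-faller, some path from the root stays at or below the root and
descends by at least $x-1$. A single vertex is both a $1$-riser and a
$1$-faller.

\begin{lemma}
\label{lem:star}
Let $k,x,z$ be positive integers. Suppose that the root $v$ of a directed
tree has $2k-1$ out-neighbors $u$ for each of which $T_u$ is both an
$x$-riser and a $z$-faller. Then the tree is a $\min\{kx,x+z\}$-riser,
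and every layered drawing of it has span at least $\min\{z,(k-1)x+1\}$.
\end{lemma}

\begin{proof}
If one of these out-neighbors satisfies $y(u)-y(v)\ge z$, then the span
is at least $z$ and $\up(v)\ge x+z$. Otherwise, each $T_u$ contains a
path from $u$ that stays at or below $y(u)$ and reaches height at most
$y(u)-z+1\le y(v)$. Stop this path at its first vertex of height at most
$y(v)$. The vertex $u$ is a highest vertex on it, so
Lemma~\ref{lem:arches} applies with $w_i=u_i$ and gives both conclusions.
\end{proof}

\subsection{The sizes of risers}

For $0\le i\le\ell$ and an integer $x\ge1$, let $r_i(x)$ be the least
number of vertices of an $x$-riser whose root has no incoming arc and
which has a labeling with root label $\ell-i$. Put $r_i(x)=\infty$ if
there is no such tree. We have $r_i(1)=1$, and $r_i(x)$ is nondecreasing
in $x$. The root label can always be lowered, so $r_i(x)$ is
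nonincreasing in $i$. Reversing the arcs and replacing $\tau$ by
$\ell-\tau$ gives an $x$-faller with $r_i(x)$ vertices whose root may
carry any label from $i$ to $\ell$.

Let $1\le i\le\ell$. Identify the roots of a smallest $x$-riser and a
smallest $z$-faller, both with root label $\ell-i+1$. Join a new root
with label $\ell-i$ to $2k-1$ copies of the result by outgoing arcs.
Lemma~\ref{lem:star} gives
\begin{equation}
  r_i\bigl(\min\{kx,x+z\}\bigr)
  \le2k\bigl(r_{i-1}(x)+r_{\ell-i+1}(z)\bigr).
  \label{eq:riser}
\end{equation}
For $i=1$, $x=1$ and $k=z$, this tree has at most $2z\,r_\ell(z)$
vertices and requires span at least $z$. Since $j+1\le\ell$, we obtain
\begin{equation}
  S(n,\ell)\ge z\qquad\text{whenever }n\ge2z\,r_{j+1}(z).
  \label{eq:span}
\end{equation}

The next lemma is the only point at which even and odd $\ell$ require
different constructions.

\begin{lemma}[Amplification]
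\label{lem:amplify}
If $\ell$ is even, then $r_{j+1}(2x)\le8r_j(x)$. If $\ell$ is odd, then
$r_{j+1}(qx)\le3\cdot6^q\,r_j(x)$ for every integer $q\ge1$.
\end{lemma}

\begin{proof}
For even $\ell$, use \eqref{eq:riser} with $i=j+1$, $k=2$ and $z=x$.

Let $\ell$ be odd. Take a complete ternary tree of depth $q$, called the
\emph{skeleton}. Give label $j+1$ to its vertices at even depth and label
$j$ to the others, and direct each edge toward the larger label. Identify
each skeleton vertex with the roots of a new $x$-riser and a new
$x$-faller, each with $r_j(x)$ vertices. Both roots can carry either of
the labels $j,j+1$. We obtain a labeled tree $Z$ with at most
$3^{q+1}r_j(x)$ vertices.

We claim that, in every layered drawing, the heights of the highest and
lowest skeleton vertices differ by at least $qx$. We prove this by
induction on the depth, for an arbitrary orientation of the skeleton.
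Depth zero is trivial. For $q\ge1$, let $y_0<y_1$ be the two extreme
heights, and suppose that $y_1-y_0<qx$. Let $X_1,X_2,X_3$ be the subtrees
rooted at the three skeleton children of the root. By induction, the
skeleton of each $X_i$ has vertical extent at least $(q-1)x$. Its highest
vertex is therefore within $x-1$ of $y_1$, and its lowest vertex is
within $x-1$ of $y_0$.

Follow a path in the riser at this highest vertex, never going below that
vertex, until it first reaches height $y_1$. Symmetrically, follow a path
in the faller at the lowest vertex until it first reaches height $y_0$.
Together with the skeleton of $X_i$, these curves form a path-connected
set $K_i$ in the strip $y_0\le y\le y_1$ that meets both boundary lines.
Thus $K_i$ contains a simple curve that crosses the strip and meets the
boundary only at its ends. The three curves are disjoint, so one of them,
say the one in $K_2$, separates the other two within the strip. But $K_1$
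and $K_3$ are joined through the root by two skeleton arcs, which lie in
the strip and avoid $X_2$. This contradiction proves the claim.

Now join a new root $v$ with label $j=\ell-(j+1)$ to the roots of $2q-1$
copies of $Z$ by outgoing arcs. In a layered drawing, if the skeleton of
some copy lies entirely above $v$, the claim gives $\up(v)\ge qx$.
Otherwise, each copy has a skeleton path from its root to a first vertex
of height at most $y(v)$. Every vertex on this path carries an $x$-riser,
so Lemma~\ref{lem:arches} again gives $\up(v)\ge qx$. The resulting riser
has at most $2q\,3^{q+1}r_j(x)\le3\cdot6^q\,r_j(x)$ vertices.
\end{proof}

\subsection{The span bound}

Assume now that $\ell\ge2$. Define $g_i(b)\coloneqq\log r_i(2^b)$ for
integers $b\ge0$, and $g_i(b)\coloneqq0$ for $b<0$. In \eqref{eq:riser},
take $k=2^\kappa$, $x=2^{b-\kappa}$ and $z=2^b$. Since $\ell-i+1\ge j+1$
for $i\le j$, we obtain
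\begin{equation}
  g_i(b)\le\kappa+2+\max\{g_{i-1}(b-\kappa),g_{j+1}(b)\}
  \qquad(1\le i\le j,\ 0\le\kappa\le b).
  \label{eq:g-step}
\end{equation}
Call a positive integer $s$ \emph{admissible} if $s=1$ or $\ell$ is odd.
For admissible $s$, Lemma~\ref{lem:amplify} gives
\begin{equation}
  g_{j+1}(b)\le g_j(b-s)+\mu,\qquad \mu\coloneqq2^{s+2}.
  \label{eq:g-amplify}
\end{equation}
For $b\ge s$ this is the lemma with $q=2^s$, and for $b<s$ it follows
from the case $b=s$ by monotonicity. Induction on $b$, using
\eqref{eq:g-amplify} and then \eqref{eq:g-step} with $\kappa=b$, shows
that $g_1(b),\ldots,g_{j+1}(b)$ are finite.

\begin{lemma}
\label{lem:linear}
Let $a\ge0$ be an integer, let $p\ge2$, and let $s$ be admissible. If
\begin{equation}
  a/p^{j-1}+\mu+6\le ps,
  \label{eq:slope}
\end{equation}
then $g_{j+1}(a)\le pa+\mu$.
\end{lemma}

\begin{proof}
Put $e_i\coloneqq a/p^{i-1}+6$. We show by induction on
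$b\in\{0,\ldots,a\}$ that
\begin{equation}
  g_{j+1}(b)\le pb+\mu,\qquad
  g_i(b)\le pb+\mu+e_i\quad(1\le i\le j).
  \label{eq:linear-induction}
\end{equation}
If $b\ge s$, the induction hypothesis and \eqref{eq:slope} give
$g_j(b-s)\le p(b-s)+\mu+e_j\le pb$. The bound $g_j(b-s)\le pb$ is trivial
for $b<s$. The first inequality now follows from \eqref{eq:g-amplify}.

For $i=1$, apply \eqref{eq:g-step} with $\kappa=b$, using $g_0(0)=0$ and
$b+2\le e_1$. For $i\ge2$, take
$\kappa\coloneqq\min\{b,\lceil e_{i-1}/p\rceil\}$. If $\kappa=b$, then
$g_{i-1}(b-\kappa)=0$. Otherwise, the induction hypothesis gives
\[
  g_{i-1}(b-\kappa)\le p(b-\kappa)+\mu+e_{i-1}\le pb+\mu.
\]
In either case $\kappa+2\le e_{i-1}/p+3\le e_i$, so \eqref{eq:g-step}
proves the remaining inequalities in \eqref{eq:linear-induction}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:uniform}]
With the notation of \eqref{eq:theta}, choose
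\[
  p\coloneqq2^{12}\theta,\qquad a\coloneqq\floor{2^{-15}\Phi},\qquad
  s\coloneqq\begin{cases}1&\text{if }\omega=0,\\
  \floor{\log p}&\text{if }\omega=1.\end{cases}
\]
We may assume that $a\ge1$, since $S(n,\ell)\ge1$. Note that $\mu\le4p$
and, by \eqref{eq:phi-theta}, that $a/p^{j-1}\le2^{-12j}\lambda p$.

If $\omega=0$, then $a/p^{j-1}\le p/2\le p-14=ps-\mu-6$. If $\omega=1$,
then $\lambda\ge4$, and hence
$\log p\ge\log\theta=(\lambda-\log\lambda)/(j+1)\ge\lambda/(2j+2)$. Using
also $\log p\ge12$, we get
\[
  a/p^{j-1}\le\tfrac12p\log p\le p(\log p-6)\le ps-\mu-6.
\]
Thus \eqref{eq:slope} holds in both cases. Lemma~\ref{lem:linear} gives
\[
  \log\bigl(2\cdot2^a\,r_{j+1}(2^a)\bigr)\le1+a+pa+4p\le8pa
  \le\theta\Phi=N,
\]
and \eqref{eq:span} shows that $S(n,\ell)\ge2^a$.
\end{proof}

\section{The leading constant}
\label{sec:constant}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
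First let $\ell=1$. Every child is then inward. For $n\ge2$, apply
Lemma~\ref{lem:path} to a path from the root to a leaf that always enters
a largest subtree, with $D_0=1$, $M=h(n/2)$ and $R=\emptyset$. This gives
$h(n)\le h(n/2)+2$, and so $H(n,1)\le2\log n$. In the other direction,
Lemma~\ref{lem:amplify} with $j=0$ and $x=1$ gives
$r_1(q)\le3\cdot6^q$. By \eqref{eq:span},
\[
  S(n,1)\ge\log_6n-O(\log\log n).
\]

Now fix $\ell\ge2$. For $N\ge2$, define
\[
  \Psi(N)\coloneqq c_\ell N^{j/(j+1)}(\log N)^{\omega/(j+1)},\qquad
  p\coloneqq1/\Psi'(N),\qquad \nu\coloneqq(\log p)^\omega.
\]
As $N\to\infty$, we have $p\sim(1+1/j)N/\Psi(N)$ and
$\log p\sim(\log N)/(j+1)$. The value of $c_\ell$ in \eqref{eq:fixed} is
exactly the one for which
\begin{equation}
  p^j\nu\sim\Psi(N).
  \label{eq:balance}
\end{equation}
Let $F$ be the inverse of the increasing function $\Psi$, and write
$b=\Psi(N)$. We have $\Psi'(N')\sim\Psi'(N)$ whenever $N'\sim N$, and
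$F(b')\sim F(b)$ whenever $b'\sim b$. The mean value theorem therefore
gives, for positive $k$,
\begin{equation}
  \begin{aligned}
  \Psi(N)-\Psi(N-k)&\sim k/p&&\text{if }k=o(N),\\
  F(b)-F(b-k)&\sim pk&&\text{if }k=o(b).
  \end{aligned}
  \label{eq:differences}
\end{equation}
Fix any $\gamma>1$.

\smallskip
\noindent\emph{The upper bound.}
We show that there is a constant $A\ge1$ with
\begin{equation}
  h(n)+1\le X\coloneqq A\,2^{\gamma\Psi(\log n)}\qquad(n\ge4).
  \label{eq:sharp-upper}
\end{equation}
It suffices to prove the induction step for all integers $n$ beyond a
threshold independent of $A$, because $A$ can then be chosen to cover the
smaller values. Let $N=\log n$, and apply
Proposition~\ref{prop:recurrence} with $\log L_i\coloneqq p^{j+1-i}\nu$.
By \eqref{eq:balance}, these numbers are $o(N)$. The induction hypothesis
and \eqref{eq:differences} give
\[
  D_i\le X\,2^{-(\gamma+o(1))p^{j-i}\nu}\qquad(1\le i\le j).
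\]
Since $d\sim p\nu$, we have $\log(2(1+\omega d))\sim\nu$ for both values
of $\omega$. The terms of \eqref{eq:recurrence} thus satisfy
\begin{align*}
  2(1+\omega d)D_j&\le X\,2^{(1-\gamma+o(1))\nu},\\
  3jd\,L_iD_{i-1}&\le X\,2^{(1-\gamma+o(1))p^{j+1-i}\nu}
  \qquad(1\le i\le j).
\end{align*}
For $i=1$, the last estimate uses $D_0=1$, $A\ge1$ and
\eqref{eq:balance}. As $\nu\ge1$ for large $n$, the first bound is
eventually at most $2^{(1-\gamma)/2}X$. The other $j$ bounds are $o(X)$,
and so is the additional $1$ in \eqref{eq:sharp-upper}. This completes
the induction. Letting $\gamma$ decrease to $1$ proves
$\log H(n,\ell)\le(1+o(1))\Psi(\log n)$.

\smallskip
\noindent\emph{The lower bound.}
Let $b=k_0\ge k_1\ge\cdots\ge k_j=0$ be integers. Apply
\eqref{eq:g-step} to $g_i(b-k_i)$ with $\kappa=k_{i-1}-k_i$, successively
for $i=j,\ldots,1$. Then apply \eqref{eq:g-amplify}. Since $g_0(0)=0$,
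the result is
\begin{equation}
  g_j(b)\le\max_{1\le i\le j}
  \bigl\{k_{i-1}+2j+\mu+g_j(b-k_i-s)\bigr\}.
  \label{eq:unrolled}
\end{equation}
For a large integer $b$, evaluate $p$ and $\nu$ at $N=F(b)$. Choose
$k_i\coloneqq\floor{p^{j-i}\nu}$ for $1\le i<j$. Take $s=1$ if
$\omega=0$, and $s=\floor{\log p}$ if $\omega=1$. In both cases
$s\sim\nu$ and $\mu=o(p\nu)$. Together with \eqref{eq:balance}, this
gives, for $1\le i\le j$,
\[
  k_i+s\sim p^{j-i}\nu=o(b),\qquad
  k_{i-1}+2j+\mu\sim p^{j+1-i}\nu.
\]
By \eqref{eq:differences}, all sufficiently large $b$ therefore satisfy
\[
  k_{i-1}+2j+\mu\le\gamma\bigl(F(b)-F(b-k_i-s)\bigr)
  \qquad(1\le i\le j).
\]
The values of $g_j$ are finite. Induction with \eqref{eq:unrolled} now
yields a constant $B$ such that $g_j(b)\le\gamma F(b)+B$ for all integers
$b\ge\Psi(2)$. Since $r_{j+1}\le r_j$, it follows from \eqref{eq:span}
that $S(n,\ell)\ge2^b$ whenever
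\[
  \log n\ge\gamma F(b)+B+b+1=(\gamma+o(1))F(b).
\]
The largest such $b$ is asymptotic to $\gamma^{-j/(j+1)}\Psi(\log n)$.
Letting $\gamma$ decrease to $1$ proves
$\log S(n,\ell)\ge(1-o(1))\Psi(\log n)$, and \eqref{eq:fixed} follows.
\end{proof}

\section{Consequences and the role of the path length}
\label{sec:consequences}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Values of $n$ with $\ell(n)=1$ are covered by Theorem~\ref{thm:fixed}.
For $\ell\ge2$, Theorem~\ref{thm:uniform} and \eqref{eq:phi-theta} show
that each of $S(n,\ell)$ and $H(n,\ell)$ is $n^{o(1)}$ exactly when
$\theta\to\infty$. By \eqref{eq:theta},
\[
  \frac{\log\log n}{2(j+1)}\le\log\theta\le\frac{\log\log n}{j+1}.
\]
Hence $\theta\to\infty$ exactly when $\ell=o(\log\log n)$.
\end{proof}

When $\ell$ is at least logarithmic, Lemma~\ref{lem:star} gives a much
better exponent than Theorem~\ref{thm:uniform}, even for trees of bounded
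degree.

\begin{corollary}
\label{cor:polynomial}
If $\max\{12,\log n\}\le\ell\le n$, then some tree in $\mathcal T(n,\ell)$
of maximum degree at most $7$ requires span
$\Omega\bigl(\ell\,(n/\ell)^{\log_62}\bigr)$.
\end{corollary}

\begin{proof}
Put $x\coloneqq\floor{\ell/12}$ and
$t\coloneqq\floor{\log_6(n/(2x))}\ge1$. Let $Y_0$ be a directed path on
$2x-1$ vertices, rooted at its middle vertex. Form $Y_{i+1}$ from a new
root with three out-neighbors and three in-neighbors, each of which is
the root of a copy of $Y_i$. Lemma~\ref{lem:star} with $k=2$, and its
mirror image, show by induction that $Y_i$ is both a $2^ix$-riser and a
$2^ix$-faller. The same lemma shows that $Y_t$ requires span at least
$2^{t-1}x=\Omega(\ell\,(n/\ell)^{\log_62})$.

The tree $Y_t$ has at most $2x\,6^t\le n$ vertices. Every vertex is
within distance $x+t$ of the root, so every path has length at most
$2(x+t)\le\ell/6+2\log_6n\le\ell$.
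\end{proof}

Since $\log_62>0.386$, the exponent in the general bound
$O(\ell\,n^{0.695})$ of~\cite{Angelini2026} cannot be replaced by
$0.386$. The best exponent in a bound of that form remains undetermined.

The dependence on the parity of $\ell$ can be read from
\eqref{eq:recurrence}. For even $\ell$, only the middle label needs $D_j$
rows on both sides, and the central zone supplies these rows once for the
whole core. For odd $\ell$, two labels need this much space, and each
nested piece may pay for it again. The ternary skeleton in
Lemma~\ref{lem:amplify} shows that this repeated cost cannot be avoided.
It is the source of the factor $(\log\log n)^{1/(j+1)}$ in
\eqref{eq:phi}.

\end{document}
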